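\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LPN}{\mathrm{LPN}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Price of Efficiency in Interactive Learning of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A halfspace on a known set of $n$ points in $\R^d$ can be learned with
$O(d\log n)$ equivalence queries, but the standard algorithm takes time
exponential in $d$. Emamjomeh-Zadeh and Kempe asked whether such learning
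can be made computationally efficient. We show that it cannot, assuming that
Learning Parity with Noise (LPN) is hard at inverse polynomial noise rates.
For every $\epsilon>0$, every polynomial-time learner needs
$d^{2-\epsilon}$ queries on some subset of $\{0,1\}^d$ of polynomial size,
although $O(d\log d)$ queries suffice without a time limit. The bound holds
for randomized and improper learners, and with perfect feedback. The exponent
2 is optimal, since $O(d^2\log d)$ queries suffice in polynomial time on the
entire hypercube.

The proof is a general construction that turns encryption with linear
decryption into hard point sets. Under a stronger, nonstandard assumption, it
shows that on arbitrary point sets, no polynomial-time learner has a query
bound polynomial in $d$ and $\log n$. We also prove, unconditionally, that
proper learners can need $\Omega(d^2\log n/\log d)$ queries. This is within a
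factor of $\log d$ of the upper bound of Maass and Tur\'an.
\end{abstract}

\section{Introduction}\label{sec:intro}

A system that learns from its users spends two resources: the users'
patience, each time it has to be corrected, and its own time, each time it
computes a new proposal. The first of these is well understood. In the
equivalence query model of Angluin~\cite{Ang88} and the online model of
Littlestone~\cite{Lit88}, a learner that follows the majority of the remaining
candidates is corrected only logarithmically often.
Emamjomeh-Zadeh and Kempe~\cite{EK17} extended this principle to rankings,
clusterings, and noisy feedback.

The principle says nothing about time, because there are usually exponentially
many candidates. The main question left open in \cite{EK17} is in which
domains it can be implemented efficiently. Their principal example for
classification is a halfspace on a known set of $n$ sample points in $\R^d$.
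Two algorithms are available:

\begin{itemize}
\item The Halving Algorithm uses $O(d\log n)$ queries on every point set.
Its direct implementation takes time $n^{\Theta(d)}$.
\item The cutting plane algorithm of Maass and Tur\'an~\cite{MT94} runs in
polynomial time. It uses $O(d^2\log d)$ queries on the hypercube $\{0,1\}^d$,
and it extends to larger grids. Its guarantee depends on the grid, and does
not improve when only a few grid points are sample points.
\end{itemize}

It is natural to hope for the best of both. One can decide by linear
programming whether a set of labels is consistent with a halfspace, and for
learning from random examples, this is all that is needed to be efficient and
near-optimal at once.

Our main result is that in interactive learning, the two goals conflict.
We give a general construction of point sets that are hard for all
polynomial-time learners (Section~\ref{sec:framework}). It yields the first
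two of the following results, and a separate argument yields the third.

\begin{enumerate}
\item If LPN is hard at noise rate $\lambda^{-\alpha}$ in dimension $\lambda$,
then efficient learners need $d^{1+\alpha-\epsilon}$ queries on subsets of
$\{0,1\}^d$ of polynomial size (Section~\ref{sec:cube}). LPN is believed to be
hard for every $\alpha<1$. In that case, the best efficient learners use
$d^{2\pm o(1)}$ queries, while the Halving Algorithm uses $O(d\log d)$.
Thus, being told that only polynomially many of the $2^d$ points matter is
worth a factor of about $d$ to an unbounded learner, and almost nothing to an
efficient one. It also follows that the sampling oracle sought in \cite{EK17}
does not exist.

\item For points with integer coordinates, the same bound follows from the
Learning with Errors (LWE) assumption. Under a new assumption about planted
linear equations, the gap is superpolynomial: no efficient learner uses
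$(d\log n)^{O(1)}$ queries (Section~\ref{sec:arbitrary}).

\item Learners that may only propose halfspaces need
$\Omega(d^2\log n/\log d)$ queries on some point sets, whatever their running
time (Section~\ref{sec:proper}). The upper bound is $O(d^2\log n)$
\cite{MT90,EK17}. The best published lower bound that we know of is the one for
unrestricted learners, of order $d\log n$.
\end{enumerate}

Some assumption is unavoidable in the first two results. If
$\mathrm{NP}\subseteq\mathrm{BPP}$, then one can sample a consistent labeling
almost uniformly~\cite{JVV86}, and the Halving Algorithm becomes efficient.

Earlier computational lower bounds are of a different kind.
Blum~\cite{Blu94} separated efficient online learning from efficient learning
with random examples. Decatur, Goldreich and Ron~\cite{DGR99} and
Servedio~\cite{Ser00} proved tradeoffs between time and sample size. In these
works, a cryptographic function is built into the concept class, while our
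class consists of all halfspaces. Lower bounds are also known for learners
that access a class only through an optimization oracle~\cite{AHR25,Wu26}.
Our learners see the entire instance. Finally, the hardness results of
Daniely~\cite{Dan16} and Tiegel~\cite{Tie23} for halfspaces rely on incorrect
labels. All of our labels are correct, so our bounds also apply in the noisy
model of \cite{EK17}.

\section{Learning Framework}\label{sec:framework}

Let $X\subseteq\R^d$ be a set of $n$ sample points, and let $\F(X)$ be the set
of labelings of $X$ of the form $x\mapsto\sgn(\ip{w}{x}-\theta)$, where
$\sgn(0)=+1$. By the Sauer-Shelah Lemma, $\log|\F(X)|=O(d\log n)$. All
logarithms are base 2.

The learner is given $X$, and wants to identify an unknown target in $\F(X)$.
In each query, it proposes a labeling of $X$. The user either accepts the
proposal as correct, or returns a point that it mislabels. At the end, the
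learner outputs a labeling. It \emph{learns $X$ with $Q$ queries} if for every
target and every user, with probability at least $2/3$, it outputs the target
after at most $Q$ queries. It is \emph{efficient} if, for $X\subseteq\Z^d$
written in binary, the time it spends on its first $i$ rounds is polynomial in
$i$ and the length of $X$. It is \emph{proper} if all of its proposals lie in
$\F(X)$. We require properness only in Section~\ref{sec:proper}.

In our reductions, all parameters are functions of a security parameter
$\lambda$, and constructions need only be defined for large $\lambda$. A
parameter is \emph{polynomial} if it is bounded by a polynomial in $\lambda$.
Two families of distributions are \emph{indistinguishable} if every family of
polynomial-size circuits has advantage $\lambda^{-\omega(1)}$ in telling them
apart. Algorithms may be non-uniform, and we disregard exponentially small
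errors in sampling biased coins.

\subsection{Construction and Guarantees}

A weight vector can store many independent bits in each coordinate, at rapidly
decreasing scales. This is how decision lists are written as halfspaces. A
sample point that tests a bit at a fine scale must cancel all bits at coarser
scales. Its coordinates therefore give these bits away, and the Halving
Algorithm takes advantage of this leak. We will encrypt the leaked information
and make the key a part of the target weight vector. Decryption must then be
a linear function of the key, which cannot be secure on its own. We therefore
hide each correct ciphertext in a list of incorrect ones.

\begin{definition}[Linear Mask]\label{def:mask}
Let $q$ be a power of two, and let $\log q$, $t$ and $M$ be polynomial.
A \emph{$(q,t)$-mask} with list size $M$ consists of two randomized
polynomial-time algorithms. The first outputs a key $u\in\Z^\lambda$. The
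second, given $u$ and an integer message $\mu$ with $|\mu|\le q$, outputs a
list of $M$ pairs $(a,b)\in\Z^\lambda\times\Z$ and marks one of them.
We require the following:
\begin{enumerate}
\item The marked pair always satisfies $\ip{a}{u}+b=\mu$.
\item $\|u\|_\infty\le Mq$, and $\|a\|_1+|b|\le Mq$ for every pair.
\item For all messages $\mu_1,\dots,\mu_t$, their lists under one random key,
with the marks removed, are indistinguishable from the lists for
$0,\dots,0$.
\end{enumerate}
The mask is \emph{Boolean} if always $a\in\{0,1\}^\lambda$.
\end{definition}

Masks are the only source of hardness that the construction needs.

\begin{theorem}\label{thm:general}
Let $r\ge1$ be a constant integer, let $m,k\ge1$ be polynomial integers, and
let $P=(4k)^r\lceil\log^2\lambda\rceil$. Assume that a $(q,t)$-mask exists for
every power of two $q\le2^P$ and every polynomial $t$. Let
$d_0=m+rk\lambda+1$.

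Then there is a polynomial $n$ with the following property. For every
efficient learner, all sufficiently large $\lambda$, and every $d$ with
$d_0\le d\le\lambda d_0$, there is a set $X\subseteq\Z^d$ of at most $n$
points, with coordinates of absolute value at most $2^P$, that the learner
does not learn with $mk^r/5$ queries.

If the masks are Boolean, the same holds with $X\subseteq\{0,1\}^d$ and
$d_0=m+rk\lambda+2P+2$. If all masks have list size at most $M$, one can take
$n=m(kM)^r$.
\end{theorem}

Notice that the dimension grows linearly in $r$, while the number of queries
grows exponentially. The proof is by induction on $r$. It is convenient to
view sample points as affine functions of the weight vector.

\begin{definition}[Challenge]\label{def:challenge}
A \emph{challenge} with parameters $(D,n,T,H)$ consists of a target
$z\in\Z^D$, a list of affine forms $f_i(y)=\ip{c_i}{y}+g_i$ for $i=1,\dots,n$
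with integer coefficients, and a sequence of indices $i_1,\dots,i_T$. We
require that
\[
\|z\|_\infty\le H,\qquad \|c_i\|_1+|g_i|\le H,\qquad f_{i_\tau}(z)\ne0
\]
for all $i$ and $\tau$. The \emph{label} at time $\tau$ is
$\sigma_\tau=\sgn f_{i_\tau}(z)$, and the \emph{view} at time $\tau$ is
\[
V_\tau=(f_1,\dots,f_n;\ i_1,\dots,i_\tau;\ \sigma_1,\dots,\sigma_{\tau-1}).
\]
The challenge is \emph{Boolean} if $c_i\in\{0,1\}^D$ for all $i$.

Let $D,n,T,\log H$ be polynomial, with $H$ a power of two. A family of random
challenges is \emph{unpredictable} if it can be sampled in polynomial time,
and for every choice of $\tau=\tau(\lambda)$, no family of polynomial-size
circuits computes $\sigma_\tau$ from $V_\tau$ with probability more than
$\frac12+\lambda^{-\omega(1)}$.
\end{definition}

The key step plays $k$ challenges one after another in the \emph{same}
coordinates. The only new coordinates hold $k$ keys.

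\begin{lemma}\label{lem:compose}
Suppose that there is an unpredictable family with parameters $(D,n,T,H)$,
where $\log H\ge\log^2\lambda$. Let $k\ge1$ be polynomial, let $q=H^{3k}$, and
suppose that there is a $(q,n)$-mask with list size $M$. Then there is an
unpredictable family with parameters
\[
(D+k\lambda,\ kMn,\ kT,\ H^{4k}).
\]
It is Boolean if the given family and the mask are Boolean.
\end{lemma}

\begin{proof}
Let $\Delta=H^3$, so that $q=\Delta^k$. Draw $k$ challenges from the given
family and $k$ keys $u^1,\dots,u^k$, all independently. Write $z^j$, $f^j_i$
and $i^j_\tau$ for the parts of challenge $j$. For $j=1,\dots,k+1$, define
\[
p^j=\sum_{l<j}\Delta^{k-l}z^l .
\]
Then $\|p^j\|_\infty\le 2H\Delta^{k-1}\le q$. The new target is
$Z=(p^{k+1},u^1,\dots,u^k)$.

For each form $f^j_i(y)=\ip{c}{y}+g$, define the message
\[
\mu^j_i=\Delta^{k-j}g-\ip{c}{p^j}.
\]
It satisfies $|\mu^j_i|\le H\cdot2H\Delta^{k-1}\le q$. Compute its list under
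the key $u^j$. For each pair $(a,b)$ in the list, create the form
\[
F(y,v^1,\dots,v^k)=\ip{c}{y}+\ip{a}{v^j}+b .
\]
This gives $kMn$ forms, which we order by $j$, by $i$, and by position in the
list. Let $F^j_i$ be the form that comes from the marked pair. The new sequence
consists of $k$ blocks, and block $j$ visits $F^j_i$ for
$i=i^j_1,\dots,i^j_T$.

The coordinates of $Z$ and the $\ell_1$ norms of the forms are at most
$H+Mq$. Because $M$ is polynomial, we have $M+1\le H$ for large $\lambda$, so
$H+Mq\le Hq\le H^{4k}$. The claims about Boolean coefficients and sampling
time are immediate.

Next, we compute the labels. The marked pair satisfies
$\ip{a}{u^j}+b=\mu^j_i$, so
\[
F^j_i(Z)=\ip{c}{p^{k+1}-p^j}+\Delta^{k-j}g
=\Delta^{k-j}f^j_i(z^j)+\sum_{l>j}\Delta^{k-l}\ip{c}{z^l}.
\]
The last sum has absolute value at most
$\Delta^{k-j}H^2/(\Delta-1)<\Delta^{k-j}$. For $i=i^j_\tau$, the number
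$f^j_i(z^j)$ is a nonzero integer, so $F^j_i(Z)$ is nonzero and has the same
sign. Hence, the labels in block $j$ are exactly the labels of challenge $j$.

It remains to prove unpredictability. Consider a polynomial-size circuit that
tries to predict the label at step $\tau$ of block $j$. For each $l>j$ in turn,
replace the $n$ lists under the key $u^l$ by lists for the message 0. The label
to be predicted is still defined as that of challenge $j$.

We claim that each replacement changes the success probability negligibly. The
view contains no index from block $l$, so it depends on $u^l$ only through the
unmarked lists. The label does not depend on $u^l$ at all. The messages
$\mu^l_i$ are determined by the $k$ challenges, which are independent of $u^l$.
We can therefore fix the challenges, the other keys, and the lists under the
other keys, in the way that maximizes the change. What remains is a
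polynomial-size circuit that distinguishes the lists for fixed messages from
the lists for zeros. By the third property of the mask, its advantage is
negligible. Taking the worst $l$ for each $\lambda$, and using that $k$ is
polynomial, we see that the total change is negligible as well.

After these replacements, the whole view can be generated in polynomial time
from the view $V_\tau$ of challenge $j$. To do so, sample the other $k-1$
challenges and all keys. The messages of blocks $1,\dots,j$ depend only on the
forms of those blocks and on $z^1,\dots,z^{j-1}$. In particular, they do not
involve $z^j$. The later blocks use the message 0. Having generated the lists,
we know their marks, and so we can compute the indices visited so far. The past
labels come from challenges $1,\dots,j-1$ and from $V_\tau$. The circuit thus
yields a predictor for the given family, and succeeds with probability at most
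$\frac12+\lambda^{-\omega(1)}$.
\end{proof}

\subsection{From Challenges to Queries}

Each challenge defines a learning problem. We represent $f_i$ by the point
$(c_i,g_i)\in\Z^{D+1}$, and use the target with $w=(z,1)$ and $\theta=0$.

For a Boolean challenge, we can instead write $g_i=g_i^+-g_i^-$ with
$g_i^+,g_i^-\in\{0,\dots,H\}$, and replace $g_i$ by the binary digits of these
two numbers. This gives a point in $\{0,1\}^{D+2\log H+2}$. The target is then
$w=(z,\,1,2,4,\dots,H,\,-1,-2,-4,\dots,-H)$, again with $\theta=0$.

In both cases, the point that represents $f_i$ has the label $\sgn f_i(z)$. We
may pad all points with zeros to reach any larger dimension.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start with the Boolean challenge in which $z$ is uniform in $\{-1,1\}^m$, the
forms are $f_i(y)=y_i$, and $i_\tau=\tau$. Its labels are independent fair
bits, so it is unpredictable, with parameters
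$(m,m,m,2^{\lceil\log^2\lambda\rceil})$.

Apply Lemma~\ref{lem:compose} $r$ times. Each application multiplies $\log H$
by $4k$, and uses a mask with $\log q\le P$. Because $r$ is constant, all
parameters remain polynomial. We obtain an unpredictable family with
\[
D=m+rk\lambda,\qquad T=mk^r,\qquad \log H=P .
\]
It has at most $m(kM)^r$ forms if the list sizes are at most $M$. Let $X$ be the
set of points that represent the forms, padded to dimension $d$. Let $x_\tau$
be the point that represents $f_{i_\tau}$.

Suppose that for infinitely many $\lambda$, there is a $d$ in the stated range
such that some efficient learner, the same for all $\lambda$, learns every such
set $X$ with $T/5$ queries. We use it to predict the labels. Run the learner on
$X$, and let $h$ denote its current proposal, or its output if it has stopped.
At time $\tau$, predict $h(x_\tau)$. If this is wrong and the learner has not
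stopped, return $x_\tau$ to it as feedback. The prediction at time $\tau$ is
computed from $V_\tau$ in polynomial time.

All of this feedback is correct, so it is the beginning of an interaction with
a legitimate user. With probability at least $2/3$, that interaction ends with
the correct output after at most $T/5$ queries. In this event, every wrong
prediction uses up one query. The expected number of correct predictions is
therefore at least $\frac23\cdot\frac45T=\frac8{15}T$. For some $\tau$ and some
fixed choice of the learner's coins, the prediction at time $\tau$ is correct
with probability at least $\frac8{15}$. This contradicts unpredictability.
\end{proof}

\section{Application I: Learning on the Hypercube}\label{sec:cube}

We first build masks from the LPN problem \cite{BFKL93,Ale03}.

\begin{assumption}[$\LPN_\alpha$, for a constant $0<\alpha<1$]
Let $s\in\{0,1\}^\lambda$ be uniform. Any polynomial number of independent
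samples $(a,\ \ip{a}{s}+e \bmod 2)$, where $a\in\{0,1\}^\lambda$ is uniform and
$e$ is a bit that equals 1 with probability $\lambda^{-\alpha}$, is
indistinguishable from the same number of uniform samples.
\end{assumption}

This is a standard assumption in cryptography. The best known attacks take time
exponential in $\lambda^{1-\alpha}$, and no polynomial-time attack is known even
at noise rate $(\log^2\lambda)/\lambda$ (see, e.g., \cite{BLSV18}).

\begin{theorem}\label{thm:cube}
Assume $\LPN_\alpha$, and let $0<\epsilon<1$. For every efficient learner and
all sufficiently large $d$, there is a set $X\subseteq\{0,1\}^d$ with
$|X|\le d^{O(1/\epsilon)}$ that the learner does not learn with
$d^{1+\alpha-\epsilon}$ queries.
\end{theorem}

The Halving Algorithm learns each of these sets with
$O(\epsilon^{-1}d\log d)$ queries. The algorithm of Maass and
Tur\'an~\cite{MT94} learns every threshold function on $\{0,1\}^d$ in polynomial
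time with $O(d^2\log d)$ queries. It applies to every $X\subseteq\{0,1\}^d$,
because the target extends to the entire hypercube. Hence, we have determined
the exponent:

\begin{corollary}\label{cor:cube}
Assume $\LPN_\alpha$ for every $\alpha<1$. On subsets of $\{0,1\}^d$ of
polynomial size, efficient learners can learn halfspaces with $O(d^2\log d)$
queries, but not with $d^{2-\epsilon}$ queries for any constant $\epsilon>0$.
Without a time limit, $O(d\log d)$ queries suffice.
\end{corollary}

The mask behind Theorem~\ref{thm:cube} combines two known ideas. LPN modulo a
power of two can be reduced to binary LPN one bit at a time, as in the work of
Liu, Wang, Yang and Yu~\cite{LWYY24}. A congruence can be replaced by a short
list of parallel hyperplanes, as in reductions from continuous LWE
\cite{BRST21,Tie23}. What matters for us is that when the noise is low, a sample
with many bits still has a good chance of being \emph{exactly} correct.

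\begin{lemma}\label{lem:lpn}
Assume $\LPN_\alpha$. For every $q=2^B$ with $B\le\lambda^\alpha$ and every
polynomial $t$, there is a Boolean $(q,t)$-mask with list size
$M=\lambda(\lambda+3)$.
\end{lemma}

\begin{proof}
Let $\eta=\lambda^{-\alpha}$. The key $u$ is uniform in
$\{0,\dots,q-1\}^\lambda$. A \emph{trial} for the message $\mu$ draws a uniform
$a\in\{0,1\}^\lambda$ and a noise value $e=\sum_{j<B}2^je_j$, whose bits $e_j$
are independent and equal 1 with probability $\eta$. It outputs the $\lambda+3$
pairs
\begin{equation}\label{eq:lifts}
\big(a,\ ((\mu-\rho)\bmod q)-\kappa q\big)\quad\text{for }
\kappa=-1,0,\dots,\lambda+1,
\end{equation}
where $\rho=(\ip{a}{u}+e)\bmod q$, and residues lie in $\{0,\dots,q-1\}$.

The integer $\mu-\ip{a}{u}$ lies in $[-(\lambda+1)q,\,q]$, and the second
entries in \eqref{eq:lifts} include all integers in this interval that are
congruent to $\mu-\rho$. So if $e=0$, one of the pairs satisfies
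$\ip{a}{u}+b=\mu$. This happens with probability
$(1-\eta)^B\ge(1-\eta)^{1/\eta}\ge\frac14$.

The list consists of $\lambda$ independent trials. If none of them has $e=0$,
we redo the first one with $e=0$. We mark the correct pair of the first trial
with $e=0$. The first two properties of a mask now hold, since
$\|a\|_1+|b|\le\lambda+(\lambda+1)q\le Mq$.

For the third property, we may ignore the redone trials, which occur with total
probability at most $t(3/4)^\lambda$. It then suffices to show that the
$t\lambda$ pairs $(a,\rho)$ are indistinguishable from uniform, because for
uniform pairs, the distribution of \eqref{eq:lifts} does not depend on $\mu$.

Write $u=\sum_{j<B}2^ju_j$ with independent uniform $u_j\in\{0,1\}^\lambda$. For
$0\le j\le B$, let $\mathcal D_j$ be the distribution of the pairs after
replacing all but the lowest $j$ bits of each $\rho$ by independent uniform
bits. Thus $\mathcal D_0$ is uniform, and $\mathcal D_B$ is the real
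distribution. Fix $j<B$, and suppose that we are given pairs $(a,\beta)$ that are
either LPN samples or uniform. Draw $u_0,\dots,u_{j-1}$ once. For each pair, draw
fresh noise bits $e_0,\dots,e_{j-1}$, and let the lowest $j+1$ bits of $\rho$ be
\[
\Big(\sum_{i<j}2^i\big(\ip{a}{u_i}+e_i\big)+2^j\beta\Big)\bmod 2^{j+1}.
\]
Choose the remaining bits uniformly. If $\beta=\ip{a}{u_j}+e_j\bmod 2$, the
result is distributed as $\mathcal D_{j+1}$. If $\beta$ is uniform, then bit $j$
is uniform and independent of everything else, and the result is distributed as
$\mathcal D_j$. By $\LPN_\alpha$, consecutive distributions are
indistinguishable. There are only polynomially many of them, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $r=\lceil2/\epsilon\rceil$, $k=\lfloor\lambda^{\alpha/(r+1)}\rfloor$, and
$m=k\lambda$. Then
$P=O(\lambda^{\alpha r/(r+1)}\log^2\lambda)=o(\lambda^\alpha)$, so
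Lemma~\ref{lem:lpn} supplies all masks required by Theorem~\ref{thm:general}. We
have
\[
d_0=\Theta\big(\lambda^{1+\alpha/(r+1)}\big),\qquad
mk^r=\Theta\big(\lambda^{1+\alpha}\big),\qquad
n=m(kM)^r\le\lambda^{4r+2}.
\]
Given $d$, choose the largest $\lambda$ with $d_0\le d$. Then $d=\Theta(d_0)$
and $\lambda\le d$. Theorem~\ref{thm:general} gives a set of at most $d^{4r+2}$
points that requires $\Omega(d^\gamma)$ queries, where
\[
\gamma=\frac{1+\alpha}{1+\alpha/(r+1)}\ \ge\ 1+\alpha-\frac2{r+1}
\ >\ 1+\alpha-\epsilon. \qedhere
\]
\end{proof}

\subsection{Consequences for Sampling}

The route to efficiency proposed in \cite{EK17} is to sample a nearly uniform
labeling among those consistent with the feedback. For halfspaces, this is
impossible.

\begin{corollary}\label{cor:sampling}
Assume $\LPN_\alpha$ for some $\alpha>0$, and let $\xi>0$ be a constant. There
is no polynomial-time algorithm that, given $X\subseteq\{0,1\}^d$ and the target's
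labels on some of its points, samples within total variation distance
$\frac12-2\xi$ of the uniform distribution on the consistent members of $\F(X)$.
\end{corollary}

\begin{proof}
In each round, draw polynomially many samples, and propose their pointwise
majority. With high probability, all empirical label frequencies are within $\xi$
of their expectations. Each proposed label is then shared by at least a $\xi$
fraction of the consistent labelings, and a correction eliminates all of those.
This efficient learner uses $O(\xi^{-1}d\log|X|)$ queries, which contradicts
Theorem~\ref{thm:cube} for $\epsilon<\alpha$.
\end{proof}

\section{Application II: Learning on Arbitrary Point Sets}\label{sec:arbitrary}

On the hypercube, the gap cannot be more than about quadratic. For arbitrary
integer points, the guarantee of the cutting plane method deteriorates with the
length of the coordinates, and we know of no efficient learner whose query bound
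is polynomial in $d$ and $\log n$ alone. Theorem~\ref{thm:general} rules out such
a learner if there are masks whose messages are much longer than $\lambda$ bits.
We obtain them from the following assumption.

\begin{assumption}[Planted Equations]\label{ass:planted}
For all polynomial $B$ and $t$, there is a polynomial $N$ such that the following
two distributions are indistinguishable.
\begin{enumerate}
\item Draw $t$ groups, each consisting of $N$ independent uniform pairs
$(a,\rho)\in\{0,1\}^\lambda\times\Z_{2^B}$.
\item Draw the groups in the same way, and draw a uniform
$u\in\Z_{2^B}^\lambda$. In one uniformly random pair of each group, overwrite
$\rho$ with $\ip{a}{u}\bmod 2^B$.
\end{enumerate}
\end{assumption}

This is a form of LPN over a large ring in which almost every equation is wrong.
It resembles the problem of learning a subspace with noise~\cite{DKL09} and that
of robust subspace recovery~\cite{HM13}. However, it is not a standard assumption,
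and we have not been able to derive it from one. The order of the quantifiers
matters: lattice reduction is a threat when $B$ is much larger than $N$, but we
know of no attack when $N$ is much larger than both $B$ and $t$.

\begin{theorem}\label{thm:superpoly}
Suppose that Assumption~\ref{ass:planted} holds, and let $C\ge1$ be an integer.
For every efficient learner and all sufficiently large $d$, there is a set
$X\subseteq\Z^d$, whose size and coordinate lengths are polynomial in $d$, that
the learner does not learn with $d^C$ queries. In particular, no efficient
learner learns all sets of $n$ points in $\Z^d$ with $(d\log n)^{O(1)}$ queries.
\end{theorem}

\begin{proof}
Let $q=2^B$ and $t$ be given, and let $N$ be as in the assumption. The key is
uniform in $\{0,\dots,q-1\}^\lambda$. To mask $\mu$, draw one group with a planted
pair, and output the pairs \eqref{eq:lifts} for each $(a,\rho)$ in the group. As
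in Lemma~\ref{lem:lpn}, the planted pair yields an exact equation, which we mark.
The size bounds hold with $M=N(\lambda+3)$. If no pairs were planted, the lists
would be independent of the messages. Hence, this is a $(q,t)$-mask.

Now apply Theorem~\ref{thm:general} with $m=k=\lambda$ and $r=3C$, choosing the
largest $\lambda$ with $d_0\le d$. Then $d=\Theta(\lambda^2)$, and the learner
needs more than $\lambda^{3C+1}/5>d^C$ queries.
\end{proof}

\subsection{Hardness from Lattice Problems}

The nearly quadratic bound does not depend on LPN alone. Let
$\mathrm{LWE}_\alpha$ be the following assumption, with
$\bar q=2^{\lfloor\lambda^\alpha\rfloor}$. For some efficiently samplable
distribution $\chi$ on the integers in $[-\lambda^2,\lambda^2]$, and a secret
$u\sim\chi^\lambda$, any polynomial number of samples
$(a,\ \ip{a}{u}+e\bmod\bar q)$, with uniform $a\in\Z_{\bar q}^\lambda$ and
$e\sim\chi$, is indistinguishable from uniform. This is the usual short-secret
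form of LWE with a subexponential modulus~\cite{Reg09,ACPS09}.

\begin{theorem}\label{thm:lwe}
Under $\mathrm{LWE}_\alpha$, where $0<\alpha<1$, the conclusion of
Theorem~\ref{thm:cube} holds for sets $X\subseteq\Z^d$ whose coordinates have at
most $d$ bits.
\end{theorem}

\begin{proof}
For a power of two $q\le\bar q$, reducing samples modulo $q$ shows that the
assumption also holds with modulus $q$. Use the secret $u$ as the key. To mask
$\mu$, draw one sample $(a,\rho)$ with $a\in\{0,\dots,q-1\}^\lambda$, and list the
pairs
\[
\big(a,\ ((\mu-\rho)\bmod q)+e'-\kappa q\big)
\quad\text{for }|e'|\le\lambda^2,\ |\kappa|\le2\lambda^3 .
\]
We have $|\ip{a}{u}|\le\lambda^3q$. Therefore, taking $e'=e$ and a suitable
$\kappa$ gives a pair with $\ip{a}{u}+b=\mu$, which we mark. The size bounds hold
with $M=(2\lambda^2+1)(4\lambda^3+1)$. For uniform $\rho$, the list is independent
of $\mu$. We thus have a $(q,t)$-mask for every polynomial $t$, and the choice of
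parameters in the proof of Theorem~\ref{thm:cube} applies unchanged.
\end{proof}

\section{Proper Learning of Halfspaces}\label{sec:proper}

We now drop the time limit, and require instead that each proposal be a halfspace.
Maass and Tur\'an~\cite{MT90} showed that $O(d^2\log n)$ queries suffice on every
set of $n$ points, and \cite{EK17} gave a proof within their framework. The extra
factor of $d$ arises because the best proper proposal may eliminate only about a
$1/d$ fraction of the candidates. Alon, Moran and Moran~\cite{AMM26} recently met
the same factor when learning rankings induced by linear functions, and asked if it
can be removed there. For halfspaces, we show that it is essentially necessary.

\begin{theorem}\label{thm:proper}
For all integers $d\ge2$ and $L\ge1$, there is a set $X\subseteq\R^d$ of at most
$3d^{L+2}$ points that no proper learner learns with fewer than $Ld(d-1)/4$
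queries.
\end{theorem}

Choosing $L=\lfloor\log_d(n/3)\rfloor-2$, we obtain the following corollary.

\begin{corollary}
For $d\ge2$ and $n\ge3d^3$, the number of queries needed for proper learning on the
worst set of at most $n$ points in $\R^d$ is $\Omega(d^2\log n/\log d)$ and
$O(d^2\log n)$.
\end{corollary}

The idea is to fix the sum of the weights, so that a proper learner must keep
guessing which coordinate holds the largest part of the sum not yet accounted for.

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $\delta=1/(2d)$. There are $Ld$ \emph{stages} $s=1,\dots,Ld$, grouped into $L$
\emph{phases} of $d$ consecutive stages. Each stage has a \emph{winner} in
$\{1,\dots,d\}$. The winners in each phase form a uniformly random permutation,
independently across phases. The target has $\theta=1$, and $w^*_j$ is the sum of
$\delta^s$ over the stages won by $j$. Thus, $\sum_jw^*_j$ always equals
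$S=\sum_s\delta^s$.

Let $v^s_j$ be the sum of $\delta^{s'}$ over the stages $s'<s$ won by $j$, and let
$\vartheta^s_j=v^s_j+\delta^s/d$. The set $X$ consists of the origin, the point
$(1/S,\dots,1/S)$, and the points $\mathbf e_j/\vartheta^s_j$ for all $j$, all $s$,
and all possible values of $v^s_j$. Here, $\mathbf e_j$ is the $j$-th unit vector.
For a stage in phase $\ell$, the number $v^s_j$ has at most $d^\ell$ possible
values. Therefore,
\[
|X|\le2+d^2\sum_{\ell=1}^Ld^\ell\le3d^{L+2}.
\]

Fix a representation $(w,\theta)$ of each member of $\F(X)$. The user keeps track of
a current stage $s$, initially 1, and answers a proposal as follows. If
$\theta\le0$, it returns the origin. Otherwise, rescale so that $\theta=1$. If
$\sum_jw_j<S$, it returns $(1/S,\dots,1/S)$. Both answers are correct. In the
remaining case,
\[
\sum_jw_j\ \ge\ S\ \ge\ \sum_jv^s_j+\delta^s\ =\ \sum_j\vartheta^s_j,
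\]
so the user can \emph{select} the first $j$ with $w_j\ge\vartheta^s_j$. There are
two cases:
\begin{itemize}
\item If $j$ is not the winner of stage $s$, then
$w^*_j<v^s_j+\delta^{s+1}/(1-\delta)\le\vartheta^s_j$. The proposal mislabels
$\mathbf e_j/\vartheta^s_j$, and the user returns this point.
\item If $j$ is the winner, the user moves to stage $s+1$ and selects again, with the
same proposal. After the last stage, it gives any correct feedback.
\end{itemize}
In particular, a correct proposal takes the user through all remaining stages.

Fix the learner's coins. We may treat its output as one more proposal, and let it
continue with proper proposals until one is correct. It suffices to show that with
probability at least $\frac12$ over the target, it first receives at least
$Ld(d-1)/4$ corrections.

Condition on the winners of the stages before $s$. The winner of stage $s$ is then
uniform among the $c_s$ coordinates that have not yet won in this phase. Until the
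winner is selected, the interaction does not depend on which of them it is. The
conditioning therefore determines an order in which these coordinates would first be
selected, where we append any that would never be selected. Let $W_s$ be the number
of coordinates that precede the winner in this order. Stage $s$ produces at least
$W_s$ corrections.

Conditioned on the earlier winners, $W_s$ is uniform on $\{0,\dots,c_s-1\}$, so the
$W_s$ are independent. In each phase, $c_s$ takes the values $d,d-1,\dots,1$. Hence,
$\sum_sW_s$ is distributed symmetrically about its mean $Ld(d-1)/4$, and it reaches
the mean with probability at least $\frac12$. Averaging over the learner's coins
gives a target on which fewer queries succeed with probability at most $\frac12$.
\end{proof}

\section{Discussion and Conclusions}

We showed that the logarithmic query bound for halfspaces depends on two freedoms:
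unlimited computation and improper proposals. Giving up either one can cost a factor
of nearly $d$. For computation, the result assumes LPN, and the exponent is tight on
subsets of the hypercube.

The main remaining question is whether Theorem~\ref{thm:superpoly} follows from a
standard assumption. By Theorem~\ref{thm:general}, it would be enough to construct
masks for messages of any polynomial length. The mask of Lemma~\ref{lem:lpn} does not
get there. Each message bit needs its own noise at a rate above $1/\lambda$, so
noiseless trials become too rare once messages are much longer than $\lambda$ bits.

For proper learning, a factor of $\log d$ remains between the bounds. The question of
\cite{AMM26} also remains open, because their learner may propose rankings that no
linear function induces. Finally, \cite{EK17} asked about efficient learning of
clusterings, and of rankings under noisy feedback. Our construction relies on a weight
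vector that stores many bits per coordinate, and it does not settle these two
questions.

\end{document}
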